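\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\ul{{\rm ul}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions for mass-supercritical NLS]{Frequency saturation
and global weak solutions for mass-supercritical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

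\begin{abstract}
In dimension $d\ge5$, and for a range of powers strictly above the
mass-critical one, we prove that the nonlinear Schr\"odinger equation
has a global weak solution for every initial datum in $L^2(\R^d)$. The
equation may be focusing, so solutions can be continued after a
supercritical collapse. The solutions are limits of frequency saturated
approximations, and the only bound available is the mass, which is
supercritical. The main step is a compactness theorem for the
Schr\"odinger operator which holds below the scaling threshold. We also
prove weak-strong stability in $L^2$. For the defocusing equation in
dimension five, up to the quadratic power, this yields global existence,
uniqueness and convergence of the approximation for a residual set of
data in $L^2$.
\end{abstract}
\keywords{Nonlinear Schr\"odinger equation; weak solutions;
supercritical regularity; compactness}
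\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:nls}
 i\d_t u+\Delta u=\epsilon|u|^{2\si}u,\quad (t,x)\in\R\times\R^d;
 \quad u_{\mid t=0}=u_0\in L^2(\R^d),
\end{equation}
where $\si>0$, and the nonlinearity is defocusing ($\epsilon=1$) or
focusing ($\epsilon=-1$). Two features of the equation govern the
discussion:
\begin{itemize}
\item Mass: $\|u(t)\|_{L^2}$ is formally constant. It gives a meaning to
 the nonlinear term, as a locally integrable function, exactly when
 $\si\le1/2$.
\item Scaling: the critical Sobolev index is $s_c=d/2-1/\si$. The mass
 is subcritical if $\si<2/d$, and supercritical if $\si>2/d$.
\end{itemize}
When $d\ge5$, there are thus powers $2/d<\si\le1/2$ for which one may ask
for a theory in the spirit of Leray: does every $u_0\in L^2$ generate a
global weak solution? Up to the critical power, the answer is known.

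\begin{theorem}[From \cite{Tsutsumi,Tao09}]\label{theo:known}
Let $u_0\in L^2(\R^d)$. If $\si<2/d$, then \eqref{eq:nls} has a global
solution in $C(\R;L^2)$, unique in a Strichartz class. If $\si=2/d$,
$d\ge4$ and $\epsilon=-1$, it has a global weak solution in
$L^\infty(\R;L^2)$.
\end{theorem}

Above the critical power, the large data theory uses the energy and the
defocusing sign. Global weak solutions exist for data of finite energy
\cite{GV85}. Global strong solutions are known for some rougher data
which remain above the scaling regularity: we refer to \cite{SuZhao} for
the cubic equation in $H^s(\R^3)$, $s>1/2$, and to \cite{MMSZ} for general
powers in dimension $d\ge3$. Below that regularity, the deterministic
results are negative. For smooth nonlinearities, one has norm inflation
\cite{CCT}, loss of regularity \cite{AC}, and dense sets of data for which
regularized solutions are unbounded in $H^s$ \cite{CampsGassot,CarlesGassot}.
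In the focusing case, smooth solutions may blow up \cite{Glassey}, and
stable self-similar collapse occurs for $d\le5$ and $\si$ slightly larger
than $2/d$ \cite{MRS}. Continuation after blow-up has been studied for
the critical power, in particular in \cite{Merle92,Tao09}. For $\si>2/d$,
we know of no global existence theorem for arbitrary data in $L^2$, nor,
if $\epsilon=-1$, for arbitrary data in $\Sch(\R^d)$, even in the class of
weak solutions.
\smallbreak

In \cite{Carles}, R.~Carles showed that cutting off the high frequencies
of the nonlinear potential makes the problem globally well-posed in
$L^2$, for both signs and all integer powers. He proved convergence as the
cut-off is removed under the assumption that \eqref{eq:nls} already has a
sufficiently regular solution. Our purpose is to remove the cut-off
without any such assumption.
\smallbreak

The main result, Theorem~\ref{theo:main}, states that for $d\ge5$ there is
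$\si_d>2/d$ such that, for $2/d\le\si\le\si_d$, both signs, and every
$u_0\in L^2$, the saturated solutions converge along a subsequence to a
global weak solution of \eqref{eq:nls}. The difficulty is to exclude
oscillations, and Strichartz estimates no longer do this when $\si>2/d$.
They are replaced by Theorem~\ref{theo:compact}, a linear compactness
result which crosses the scaling threshold. It allows concentration,
which is harmless when $\si<1/2$. In Section~\ref{sec:unique}, we show
that the solutions obtained in this way agree with bounded solutions as
long as the latter exist, and that in the defocusing five-dimensional
case they are unique for generic data.
\smallbreak

The scope of these results is limited in three ways. The exponent $\si_d$
given by our proof is close to $2/d$, and we reach the whole range
$\si<1/2$ only for radial data (Appendix~\ref{sec:radial}). For a general
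datum, we prove neither uniqueness nor conservation of mass. Finally,
nothing is claimed for $\si>1/2$, and in particular for the cubic
equation.

\subsection*{Notations}
The inner product of $L^2(\R^d)$ is $\langle\cdot,\cdot\rangle$. We denote
by $\mathcal C$ the family of unit cubes $k+[0,1)^d$, $k\in\Z^d$, and set
\[
 \|g\|_\ul=\sup_{c\in\mathcal C}\|g\|_{L^2(c)}.
\]
The symbols $\lesssim$ and $\O(\cdot)$ hide constants which do not depend
on the small parameters $h,\lambda,\nu,\delta$. In
Section~\ref{sec:compact}, these constants depend only on $d$, unless
otherwise stated.

\section{From frequency saturation to weak solutions}
\label{sec:main}

Throughout the paper, $0<\si\le1/2$ and
\[
 \frac1r=\si+\frac12,\quad\text{so that}\quad
 \left\||u|^{2\si}u\right\|_{L^r}=\|u\|_{L^2}^{2\si+1}.
\]

\subsection{The saturated equation}
Let $\chi\in\Sch(\R^d)$ be even and real-valued, with $\chi(0)=1$. For
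$h\in(0,1]$, the Fourier multiplier $\Pi_h=\chi(hD)$ is the convolution
with $K_h=h^{-d}K(\cdot/h)$, where $K\in\Sch(\R^d)$ is real-valued and
$\int K=1$. We study
\begin{equation}\label{eq:sat}
 i\d_tu^h+\Delta u^h=\epsilon V_h[u^h]u^h,\quad u^h_{\mid t=0}=u_0,
 \quad\text{where } V_h[u]=\Pi_h\left(f_h(|u|^2)\right),
\end{equation}
and $f_h(y)=(h+y)^\si-h^\si$. This is one of the two models of
\cite{Carles}, with the power smoothed at the origin. Note that
\begin{equation}\label{eq:fh}
 0\le f_h(y)\le y^\si\le f_h(y)+h^\si,\quad y\ge0.
\end{equation}

\begin{lemma}\label{lem:sat}
For every $u_0\in L^2(\R^d)$, \eqref{eq:sat} has a unique solution
$u^h\in C(\R;L^2)$. For all $t\in\R$,
\begin{equation}\label{eq:apriori}
 \|u^h(t)\|_{L^2}=\|u_0\|_{L^2},\quad
 \left\|V_h[u^h(t)]u^h(t)\right\|_{L^r}\le\|K\|_{L^1}\|u_0\|_{L^2}^{2\si+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\si\le1/2$, the map $z\mapsto f_h(|z|^2)$ is globally Lipschitz, and
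it vanishes at zero. Hence
$\|V_h[u]-V_h[v]\|_{L^\infty}\le C_h\|u-v\|_{L^2}$, and $u\mapsto V_h[u]u$
is Lipschitz on the balls of $L^2$. As in \cite{Carles}, a fixed point
argument gives a local solution. Its mass is constant because the
potential is real and bounded, so it is global. The last estimate follows
from $\|V_h[u]\|_{L^{1/\si}}\le\|K\|_{L^1}\|u\|_{L^2}^{2\si}$ and H\"older's
inequality.
\end{proof}

\subsection{The limit $h\to0$}

\begin{definition}\label{def:weak}
A global weak solution is a weakly continuous map $u:\R\to L^2(\R^d)$
which solves \eqref{eq:nls} in the sense of distributions, with $u(0)=u_0$
and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$.
\end{definition}

\begin{theorem}\label{theo:main}
Let $d\ge5$. There exists $\si_d\in(2/d,1/2)$ with the following property.
Let $\epsilon\in\{\pm1\}$, $u_0\in L^2(\R^d)$, and assume that
\begin{itemize}
\item either $2/d\le\si\le\si_d$,
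\item or $2/d\le\si<1/2$, and $u_0$ and $\chi$ are radial.
\end{itemize}
Then \eqref{eq:nls} has a global weak solution. More precisely, every
sequence $h_n\to0$ has a subsequence along which $u^{h_n}$ converges to a
global weak solution, weakly in $L^2(\R^d)$ at each time, and strongly in
$L^b_\loc(\R\times\R^d)$ for all $1\le b<2$.
\end{theorem}

\begin{corollary}\label{cor:blowup}
Let $d\ge5$ and $2/d\le\si\le\si_d$. Every solution $v\in C([0,T);L^2)$ of
\eqref{eq:nls} with constant mass, $T<\infty$, is the restriction of a
global weak solution.
\end{corollary}

\begin{remark}
The corollary applies to every $H^1$ solution which blows up in finite
time. For $d=5$, this includes the self-similar solutions of \cite{MRS},
when $\si$ is close enough to $2/5$.
\end{remark}

Both statements are proved in Section~\ref{sec:limit}.

\section{Compactness below the scaling threshold}
\label{sec:compact}

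In this section $d\ge5$, and the exponent $r$ is a free parameter. Let
$\mathcal B_r$ be the set of functions $u$ on $\R\times\R^d$ such that
\[
 \|u\|_{L^\infty(\R;L^2)}\le1,\quad
 \|(i\d_t+\Delta)u\|_{L^\infty(\R;L^r)}\le1.
\]
These two norms scale in the same way when $r$ equals
\[
 r_*=\frac{2d}{d+4}>1,
\]
which corresponds to $\si=2/d$. Supercritical powers correspond to
$r<r_*$.

\begin{theorem}\label{theo:compact}
There exists $r_d\in(1,r_*)$ such that for $r_d\le r\le r_*$, the set
$\mathcal B_r$ is relatively compact in $L^1_\loc(\R\times\R^d)$.
\end{theorem}

\begin{remark}
Compactness fails in $L^2_\loc$. If $\psi\in C_c^\infty(\R^d)$ is small,
the stationary functions $\ell^{-d/2}\psi(x/\ell)$, $0<\ell\le1$, all belong
to $\mathcal B_r$ when $r\le r_*$.
\end{remark}

Here is the idea of the proof. On a short time interval, we split the
source term according to its size. The moderate part creates waves which
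live on a set of small measure. The large part is small in $L^1$. The
waves it creates may be spread out, but those created at well separated
times are almost orthogonal, and they remain so after the previous small
set has been discarded. They would therefore accumulate, which the bound
on the mass forbids. Pairing two Duhamel integrals through the dispersive
estimate is the ``double Duhamel'' argument of \cite{CKSTT,Tao07}. The
point here is that it can be localized in space with no loss
(Lemma~\ref{lem:disp}).

\subsection{Three lemmas}
Fix once and for all an exponent $q$ such that
\[
 \frac{2(d+3)}{d+1}<q<\frac{2(d+2)}{d}.
\]
In particular, $2<q<4$ and $r_*<q'<2$. The first lemma is a refined
Strichartz estimate, and its proof follows the scheme of \cite{TVV,BV}. We
use Tao's bilinear restriction theorem \cite{Tao03} in its rescaled form:
if $\widehat g_1$ and $\widehat g_2$ are supported in two cubes of side
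$\rho$ whose distance is comparable to $\rho$, then for $k>(d+3)/(d+1)$,
\begin{equation}\label{eq:tao}
 \left\|e^{it\Delta}g_1\,e^{it\Delta}g_2\right\|_{L^k(\R\times\R^d)}
 \lesssim\rho^{d-\frac{d+2}{k}}\|g_1\|_{L^2}\|g_2\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:refined}
There exists $\theta\in(0,1)$ such that for all $g\in L^2(\R^d)$,
\[
 \|e^{it\Delta}g\|_{L^q([-1,1]\times\R^d)}\lesssim
 \|g\|_{L^2}^{1-\theta}\|g\|_\ul^\theta.
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{L^2}=1$, and set $\delta=\|g\|_\ul\le1$, $G=e^{it\Delta}g$. For a
dyadic cube $Q$, let $g_Q=\mathbf 1_Q(D)g$ and $G_Q=e^{it\Delta}g_Q$. Two
dyadic cubes of the same side are said to touch if their closures meet.
For a dyadic number $\rho$, let
\[
 B_\rho=\sum G_QG_{Q'},
\]
where the sum runs over the pairs of touching cubes of side $\rho$. Then
$B_\rho\to G^2$ in $L^\infty_tL^1_x$ as $\rho\to\infty$. The difference
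$B_{2\rho}-B_\rho$ is the sum of the $G_QG_{Q'}$ over the pairs of cubes of
side $\rho$ which do not touch, but whose parents do. Each cube occurs in
$\O(1)$ such pairs. By \eqref{eq:tao} with $k=q/2$ and the Cauchy--Schwarz
inequality, for any dyadic $R\ge1$,
\begin{equation}\label{eq:far}
 \|G^2-B_R\|_{L^{q/2}(\R\times\R^d)}\lesssim\sum_{\rho\ge R}\rho^{-\gamma_0}
 \lesssim R^{-\gamma_0},\quad \gamma_0=\frac{2(d+2)}q-d>0.
\end{equation}

We now estimate $B_R$ for $|t|\le1$. An integration by parts gives
\[
 \left|\int_0^Re^{iy\eta-it\eta^2}d\eta\right|\lesssim\frac{R^2}{1+|y|},
 \quad y\in\R.
\]
If $Q$ has side $R$, the convolution kernel of $e^{it\Delta}\mathbf 1_Q(D)$
is therefore bounded by a translate of $CR^{2d}\prod_j(1+|x_j|)^{-1}$. The
suprema of this function on the cubes of $\mathcal C$ form a sequence of
$\ell^{4/3}$, with norm $\O(R^{2d})$. H\"older's inequality yields
\[
 \|G_Q(t)\|_{L^\infty}\lesssim R^{2d}
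 \Big(\sum_{c\in\mathcal C}\|g\|_{L^2(c)}^4\Big)^{1/4}\le R^{2d}\delta^{1/2}.
\]
The sets $Q+Q'$ which occur in $B_R$ have bounded overlap, so by
Plancherel's formula,
\[
 \|B_R(t)\|_{L^2}^2\lesssim\sum\|G_Q(t)G_{Q'}(t)\|_{L^2}^2\lesssim R^{4d}\delta.
\]
Since also $\|B_R(t)\|_{L^1}\lesssim1$, we get
$\|B_R(t)\|_{L^{q/2}}\lesssim(R^{4d}\delta)^{1-2/q}$. Together with
\eqref{eq:far}, the choice of $R$ comparable to $\delta^{-1/(8d)}$ proves
the lemma.
\end{proof}

In the next statement, the constant does not depend on the set $E$. This
is essential for us.

\begin{lemma}\label{lem:disp}
Let $E\subset\R^d$ have finite measure, $\ell>0$, and
$\zeta=1-e^{\ell^2\Delta}\mathbf 1_E$. If $a,b\in\R$ satisfy $a+b\ne0$ and
$|ab|\le\ell^2|a+b|$, then for $f\in L^1\cap L^2$,
\[
 \left\|e^{ib\Delta}\left(\zeta\,e^{ia\Delta}f\right)\right\|_{L^\infty}
 \lesssim|a+b|^{-d/2}\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
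If $ab=0$, this is the usual dispersive estimate, since $0\le\zeta\le1$.
Otherwise, by the same estimate, it suffices to treat
$\omega=e^{\ell^2\Delta}\mathbf 1_E\in L^1$ in place of $\zeta$. Set
$\gamma=ab/(a+b)$ and $z=(ax+by)/(a+b)$. From the identity
\[
 \frac{|x-w|^2}{b}+\frac{|w-y|^2}{a}=\frac{|x-y|^2}{a+b}+\frac{|w-z|^2}{\gamma},
\]
the integral kernel of $e^{ib\Delta}\omega e^{ia\Delta}$ at $(x,y)$ has modulus
\[
 (4\pi|a+b|)^{-d/2}\left|\left(e^{(\ell^2+i\gamma)\Delta}\mathbf 1_E\right)(z)\right|.
\]
The convolution kernel of $e^{(\ell^2+i\gamma)\Delta}$ has $L^1$-norm
$(1+\gamma^2/\ell^4)^{d/4}\le2^{d/4}$, hence the result.
\end{proof}

Fix a real-valued $\varphi\in C_c^\infty((-1/2,1/2))$ with $\int\varphi=1$, and
set $\kappa(s)=\varphi(s)-\frac12\varphi(s/2)$. This function is supported in
$[-1,1]$ and has mean zero. The third lemma says that a bounded curve with
almost orthogonal increments oscillates little at a given scale.

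\begin{lemma}\label{lem:curve}
Let $\mathcal H$ be a Hilbert space, $0<\nu\le1/4$, and let
$Z:[0,1]\to\mathcal H$ be continuous. Assume that $\|Z(t)\|\lesssim1$, and
\[
 \left|\langle Z(t),Z(1)-Z(t')\rangle_{\mathcal H}\right|\lesssim\nu
 \quad\text{whenever }t'-t\ge\nu^2.
\]
Then
\[
 \int_\nu^{1-\nu}\Big\|\int\kappa(s)Z(t+\nu s)ds\Big\|^2dt\lesssim\nu.
\]
\end{lemma}

\begin{proof}
Let $b(t)=\RE\langle Z(t),Z(1)\rangle_{\mathcal H}=\O(1)$. By assumption,
\[
 \RE\langle Z(t),Z(t')\rangle_{\mathcal H}=b(\min(t,t'))+\O(\nu)
 \quad\text{if }|t-t'|\ge\nu^2.
\]
The set of $(s,s')\in[-1,1]^2$ with $|s-s'|<\nu$ has measure $\O(\nu)$. With
$k(s)=\int_{-1}^s\kappa=-\int_s^1\kappa$, we infer
\begin{align*}
 \Big\|\int\kappa(s)Z(t+\nu s)ds\Big\|^2
 &=\iint\kappa(s)\kappa(s')\,b\left(t+\nu\min(s,s')\right)dsds'+\O(\nu)\\
 &=-\int_{-1}^1(k^2)'(s)\,b(t+\nu s)ds+\O(\nu).
\end{align*}
Integrate in $t$. We have $\int_\nu^{1-\nu}b(t+\nu s)dt=\int_0^1b+\O(\nu)$ for
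$|s|\le1$, and $\int_{-1}^1(k^2)'=0$. The lemma follows.
\end{proof}

\subsection{The estimate at one scale}
For $\lambda>0$, we average along the free flow:
\[
 S_\lambda u(t)=\int\varphi(s)e^{-i\lambda s\Delta}u(t+\lambda s)ds,
\]
\[
 Q_\lambda u(t)=S_\lambda u(t)-S_{2\lambda}u(t)
 =\int\kappa(s)e^{-i\lambda s\Delta}u(t+\lambda s)ds.
\]
The following proposition is the core of the paper. Its strength is that
the exponent $D$ is arbitrary, while the condition on $F_1$ does not depend
on $D$.

\begin{proposition}\label{prop:one}
For every $D\ge1$, there exists $B\ge1$ such that the following holds for
$0<\nu\le1/4$. Let $u\in C([0,1];L^2)$ solve $(i\d_t+\Delta)u=F_1+F_2$, where
$F_1,F_2\in L^\infty([0,1];L^2)$. Assume that for almost all $t$,
\[
 \|u(t)\|_{L^2}\le1,\quad \|F_1(t)\|_{L^1}\le\nu^d,\quad
 \max\left(\|F_2(t)\|_{L^2},\|F_2(t)\|_{L^{q'}}\right)\le\nu^{-D}.
\]
Then for every measurable $g$ with $\|g(t)\|_{L^2}\le1$ and
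$\|g(t)\|_\ul\le\nu^B$,
\[
 \int_\nu^{1-\nu}\left|\langle Q_\nu u(t),g(t)\rangle\right|dt\lesssim\nu^{1/2}.
\]
\end{proposition}

\begin{proof}
Set
\[
 \beta=\nu^{-D},\quad \delta=\nu^{(2D+1)/\theta},\quad \ell=\nu^{-1}.
\]
In the first two steps, a reference time $t_*\in[0,1]$ is fixed. Duhamel's
formula reads
\begin{equation}\label{eq:duhamel}
\begin{gathered}
 e^{i(t_*-t)\Delta}u(t)=e^{it_*\Delta}u(0)+Z_1(t)+Z_2(t),\\
 Z_j(t)=-i\int_0^te^{i(t_*-s)\Delta}F_j(s)ds.
\end{gathered}
\end{equation}

\emph{Step 1: a weight which discards $Z_2$.} Call a cube $c\in\mathcal C$
bad if
\[
 \int_0^1\left\|e^{i(t_*-s)\Delta}F_2(s)\right\|_{L^2(c)}^2ds>\delta^2.
\]
There are at most $(\beta/\delta)^2$ bad cubes. On the other cubes,
$\|Z_2(t)\|_{L^2(c)}\le\delta$ for all $t$. Let $E$ be the set of points at
distance at most $\rho=\ell\beta/\delta$ from a bad cube, and
\[
 \zeta=\zeta_{t_*}=1-e^{\ell^2\Delta}\mathbf 1_E
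 =e^{\ell^2\Delta}\mathbf 1_{\R^d\setminus E}.
\]
The weight depends measurably on $t_*$, since the integrals defining the
bad cubes are continuous in $t_*$. We have $0\le\zeta\le1$, and
\begin{equation}\label{eq:E}
 \int(1-\zeta)dx=|E|\lesssim(\beta/\delta)^2\rho^d=\nu^{-A},
\end{equation}
where $A>0$ depends only on $d$ and $D$. On a bad cube, $\zeta$ is at most
the mass of the heat kernel outside the ball of radius $\rho$, so
$\zeta\lesssim\ell/\rho=\delta/\beta$ there. As $\|Z_2(t)\|_{L^2}\le\beta$, this
shows that
\[
 \|\zeta Z_2(t)\|_\ul\lesssim\delta,\quad \|\zeta Z_2(t)\|_{L^2}\le\beta.
\]
Let $\mathcal H=L^2(\zeta\,dx)$. By H\"older's inequality and
Lemma~\ref{lem:refined}, for all $t\in[0,1]$,
\begin{equation}\label{eq:Z2}
 \|Z_2(t)\|_{\mathcal H}^2\le\int_0^t\left|\left\langle
 F_2(s),e^{i(s-t_*)\Delta}(\zeta Z_2(t))\right\rangle\right|ds
 \lesssim\beta^{2-\theta}\delta^\theta\le\nu.
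\end{equation}

\emph{Step 2: the increments of $Z_1$ are almost orthogonal in
$\mathcal H$.} From \eqref{eq:duhamel}, \eqref{eq:Z2} and the bound on $u$,
we have $\|Z_1(t)\|_{\mathcal H}\lesssim1$. Let $s,s'\in[0,1]$ with
$s'-s\ge\nu^2$. The numbers $a=t_*-s$ and $b=s'-t_*$ satisfy
$|ab|\le1\le\ell^2(a+b)$. Lemma~\ref{lem:disp} gives
\[
 \left|\left\langle\zeta e^{i(t_*-s)\Delta}F_1(s),
 e^{i(t_*-s')\Delta}F_1(s')\right\rangle\right|\lesssim\nu^{-d}\nu^{2d}\le\nu.
\]
Integrating over $s\in[0,t]$ and $s'\in[t',1]$, we see that $Z_1$ satisfies
the assumptions of Lemma~\ref{lem:curve}. Since $\kappa$ has mean zero,
\eqref{eq:duhamel} implies
\[
 X(t_*,t):=e^{i(t_*-t)\Delta}Q_\nu u(t)=\int\kappa(s)(Z_1+Z_2)(t+\nu s)ds.
\]
Lemma~\ref{lem:curve} and \eqref{eq:Z2} therefore yield, for every $t_*$,
\begin{equation}\label{eq:X}
 \int_\nu^{1-\nu}\int_{\R^d}\zeta_{t_*}|X(t_*,t)|^2dxdt\lesssim\nu.
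\end{equation}

\emph{Step 3: averaging over the reference time.} Let
$G(t_*,t)=e^{i(t_*-t)\Delta}g(t)$. Then
$\langle Q_\nu u(t),g(t)\rangle=\langle X(t_*,t),G(t_*,t)\rangle$ for every
$t_*$. Both $X$ and $G$ are bounded in $L^2(\R^d)$. Writing
$1=\zeta_{t_*}+(1-\zeta_{t_*})$ and integrating in $t_*$, we obtain
\[
 |\langle Q_\nu u(t),g(t)\rangle|^2\lesssim
 \int_0^1\!\!\int\zeta_{t_*}|X(t_*,t)|^2dxdt_*
 +\int_0^1\!\!\int(1-\zeta_{t_*})|G(t_*,t)|^2dxdt_*.
\]
By \eqref{eq:E}, the norm of $1-\zeta_{t_*}$ in $L^{q/(q-2)}$ is
$\O(\nu^{-A})$. By H\"older's inequality and Lemma~\ref{lem:refined}, the
last term is then $\O(\nu^{-A+2\theta B})$. Choose $B\ge1$ with
$2\theta B\ge A+1$. Integrating in $t$ and using \eqref{eq:X}, we conclude
by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:compact}}
We first fix the parameters. Let
\[
 r_1=\frac{1+r_*}{2}>1,\quad D=1+\frac{d+2}{r_1-1},
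\]
and let $B$ be given by Proposition~\ref{prop:one}. All three depend only
on $d$. The quantity
\[
 \mu(r)=\frac d{2r}-\frac d4-1
\]
is decreasing in $r$ and vanishes at $r_*$. We choose $r_d\in[r_1,r_*)$ such
that $B\mu(r_d)\le1$.

Let $r_d\le r\le r_*$ and $u\in\mathcal B_r$. We claim that for every time
interval $J$ of length one and every $c\in\mathcal C$,
\begin{equation}\label{eq:Qsmall}
 \|Q_\lambda u\|_{L^1(J\times c)}\lesssim\lambda^\gamma,\quad
 \gamma=\frac1{2(B+1)},\quad 0<\lambda\le4^{-B-1}.
\end{equation}
Convolution in $x$ with a nonnegative mollifier preserves $\mathcal B_r$
and commutes with $Q_\lambda$. We may thus assume that $F=(i\d_t+\Delta)u$
belongs to $L^\infty(\R;L^2)$, and that $u\in C(\R;L^2)$.

Write $\lambda=\nu\tau$ with $\tau=\nu^B$, so that $\nu\le1/4$. For $t_0\in\R$,
set
\[
 \tilde u(t,x)=\tau^{d/4}u(t_0+\tau t,\sqrt\tau x),\quad
 \tilde F(t,x)=\tau^{1+d/4}F(t_0+\tau t,\sqrt\tau x).
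\]
Then $(i\d_t+\Delta)\tilde u=\tilde F$, $\|\tilde u(t)\|_{L^2}\le1$, and
\[
 \|\tilde F(t)\|_{L^r}\le\tau^{-\mu(r)}\le\nu^{-1}.
\]
Let $H=\nu^{1-D}$, $F_1=\tilde F\mathbf 1_{|\tilde F|>H}$ and
$F_2=\tilde F-F_1$. Since $r_1\le r<q'<2$,
\begin{align*}
 \|F_1(t)\|_{L^1}&\le H^{1-r}\nu^{-r}\le\nu^{(D-1)(r_1-1)-2}=\nu^d,\\
 \|F_2(t)\|_{L^k}&\le H^{1-r/k}\nu^{-r/k}\le\nu^{-D},\quad k\in\{q',2\}.
\end{align*}
Let $g$ be supported in $\R\times c$, with $|g|\le1$, and rescale it in the
same way as $u$. We have $\|\tilde g(t)\|_{L^2}\le1$ and
$\|\tilde g(t)\|_\ul\le\tau^{d/4}\le\nu^B$. Proposition~\ref{prop:one}
applies. Going back to the original variables, and taking the supremum
over $g$, we find
\[
 \int_{t_0+\nu\tau}^{t_0+(1-\nu)\tau}\|Q_\lambda u(t)\|_{L^1(c)}dt
 \lesssim\tau\nu^{1/2}=\tau\lambda^\gamma.
\]
The interval $J$ is covered by $\O(1/\tau)$ such intervals, and
\eqref{eq:Qsmall} follows.

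As $\lambda\to0$, $S_\lambda u\to u$ in the sense of distributions. Hence
$u-S_\lambda u=\sum_{j\ge1}Q_{2^{-j}\lambda}u$, and
\begin{equation}\label{eq:approx}
 \sup_{u\in\mathcal B_r}\|u-S_\lambda u\|_{L^1(J\times c)}\lesssim\lambda^\gamma.
\end{equation}
It remains to check that $S_\lambda\mathcal B_r$ is relatively compact for
fixed $\lambda$. Recall the local smoothing estimate \cite{CS,Sjolin,Vega}:
for $\psi\in C_c^\infty(\R^d)$ and $I$ a bounded interval,
\[
 \|\psi e^{it\Delta}f\|_{L^2(I;H^{1/2})}\le C(\psi,I)\|f\|_{L^2}.
\]
We have
\[
 S_\lambda u(t)=\frac1\lambda\int\varphi\Big(\frac{s-t}\lambda\Big)
 e^{i(t-s)\Delta}u(s)ds.
\]
By Minkowski's inequality, $\psi S_\lambda u$ is bounded in
$L^2(J;H^{1/2})$, uniformly in $u\in\mathcal B_r$. The same formula shows
that $\d_tS_\lambda u$ is bounded in $L^\infty(\R;H^{-2})$. By the
Aubin--Lions lemma, $S_\lambda\mathcal B_r$ is relatively compact in
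$L^2(J\times c)$. In view of \eqref{eq:approx}, $\mathcal B_r$ is totally
bounded in $L^1(J\times c)$, for all $J$ and $c$. \qed

\section{Passing to the limit}
\label{sec:limit}

\begin{lemma}\label{lem:limit}
Let $d\ge5$, $u_0\in L^2(\R^d)$, $h_n\to0$ and $u_n=u^{h_n}$. Up to a
subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, where $u$ is
weakly continuous. If in addition $|u_n-u|^{4\si}\to0$ in
$L^1_\loc(\R\times\R^d)$, then $u$ is a global weak solution.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} and the embedding $L^r\subset H^{-d}$, $\d_tu_n$ is
bounded in $L^\infty(\R;H^{-d})$. The first assertion follows from the
Arzel\`a--Ascoli theorem. It implies $u(0)=u_0$ and
$\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$.

Let $\Phi_n=f_{h_n}(|u_n|^2)$ and $\Phi=|u|^{2\si}$. These functions are
bounded in $L^\infty(\R;L^{1/\si})$, and $1/\si\ge2$. By \eqref{eq:fh},
\[
 |\Phi_n-\Phi|\le h_n^\si+|u_n-u|^{2\si},
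\]
so $\Phi_n\to\Phi$ in $L^2_\loc$. Write
\[
 V_{h_n}[u_n]-\Phi=(\mathbf 1_{|x|\le1}K_{h_n})*(\Phi_n-\Phi)
 +(\mathbf 1_{|x|>1}K_{h_n})*(\Phi_n-\Phi)+(K_{h_n}*\Phi-\Phi).
\]
The first term tends to zero in $L^2_\loc$. The second one tends to zero in
$L^\infty(\R;L^{1/\si})$, because $\|\mathbf 1_{|x|>1}K_h\|_{L^1}\to0$. The
third one tends to zero in $L^{1/\si}$ at each time, with a uniform bound.
Thus $V_{h_n}[u_n]\to|u|^{2\si}$ in $L^2_\loc$. Since $u_n\rightharpoonup u$ in
$L^2_\loc$, we can pass to the limit in \eqref{eq:sat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Set $\si_d=1/r_d-1/2$. Since $1<r_d<r_*$, we have $2/d<\si_d<1/2$. By
\eqref{eq:apriori}, a fixed multiple of $u^h$ belongs to $\mathcal B_r$ for all
$h$. If $2/d\le\si\le\si_d$, then $r_d\le r\le r_*$, and
Theorem~\ref{theo:compact} shows that $(u^h)$ is relatively compact in
$L^1_\loc$. If $u_0$ and $\chi$ are radial, then $u^h$ is radial by
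uniqueness, and Proposition~\ref{prop:radial} gives the same conclusion.

Along a subsequence, $u^{h_n}$ therefore converges in $L^1_\loc$ to the
weak limit $u$ of Lemma~\ref{lem:limit}. It is bounded in $L^2_\loc$, so it
converges in $L^b_\loc$ for all $b<2$. As $4\si<2$, Lemma~\ref{lem:limit}
shows that $u$ is a global weak solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
The function $v$ is bounded in $L^2$ and Lipschitz in time with values in
$H^{-d}$. It thus has a weak limit $v_T$ as $t\to T$, and
$\|v_T\|_{L^2}\le\|v(0)\|_{L^2}$. Extend $v$ by the solutions of
Theorem~\ref{theo:main} with datum $v_T$ at time $T$ for $t\ge T$, and with
datum $v(0)$ for $t\le0$. The resulting function is weakly continuous, so
it solves the equation across $t=0$ and $t=T$.
\end{proof}

\section{Uniqueness and convergence of the whole family}
\label{sec:unique}

Weak-strong uniqueness for supercritical Schr\"odinger equations is known
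in the energy class \cite{Struwe}. When $\si\le1/2$, the mass suffices. The
reason is the inequality
\begin{equation}\label{eq:point}
 \left||z|^{2\si}-|z'|^{2\si}\right||z'|\le|z'|^{2\si}|z-z'|,
 \quad z,z'\in\mathbf C,
\end{equation}
which follows from $|y^{2\si}-1|\le|y-1|$ for $y\ge0$. It plays the same role
as the inequality of Cazenave and Haraux \cite{CH} for the logarithmic
nonlinearity.

\begin{proposition}\label{prop:ws}
Let $0<\si\le1/2$, $\epsilon\in\{\pm1\}$, and let $I\ni0$ be a compact
interval. Let $v\in C(I;L^2)$ solve the equation in \eqref{eq:nls}, with
\[
 \Lambda:=\int_I\|v(t)\|_{L^\infty}^{2\si}dt<\infty.
\]
Let $u_0\in L^2(\R^d)$. Every global weak solution $u$ with datum $u_0$
satisfies
\begin{equation}\label{eq:ws1}
 \sup_{t\in I}\|u(t)-v(t)\|_{L^2}\le e^\Lambda\|u_0-v(0)\|_{L^2},
\end{equation}
and the solutions to \eqref{eq:sat} satisfy
\begin{equation}\label{eq:ws2}
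 \limsup_{h\to0}\ \sup_{t\in I}\|u^h(t)-v(t)\|_{L^2}
 \le e^{\|K\|_{L^1}\Lambda}\|u_0-v(0)\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider $t\ge0$. We have $|v|^{2\si}v\in L^1(I;L^2)$, so the
mass of $v$ is constant. We also have $v\in L^1(I;L^{r'})$, since
$\|v\|_{L^{r'}}\le\|v\|_{L^2}^{1-2\si}\|v\|_{L^\infty}^{2\si}$. Mollifying $u$ and
$v$ in space, we may differentiate their inner product and then remove the
mollifier. With $w=u-v$, this gives
\[
 \RE\langle u(t),v(t)\rangle=\RE\langle u_0,v(0)\rangle
 +\epsilon\int_0^t\!\!\int\left(|u|^{2\si}-|v|^{2\si}\right)\IM(w\bar v)\,dxds.
\]
Using $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ and \eqref{eq:point}, we infer
\[
 \|w(t)\|_{L^2}^2\le\|w(0)\|_{L^2}^2
 +2\int_0^t\|v(s)\|_{L^\infty}^{2\si}\|w(s)\|_{L^2}^2ds,
\]
and \eqref{eq:ws1} follows from Gronwall's lemma.

Next, $w^h=u^h-v$ solves
\[
 i\d_tw^h+\Delta w^h=\epsilon V_h[u^h]w^h+\epsilon R^h,\quad
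 R^h=\left(V_h[u^h]-|v|^{2\si}\right)v.
\]
The potential is real, so
$\|w^h(t)\|_{L^2}\le\|w^h(0)\|_{L^2}+\int_0^t\|R^h(s)\|_{L^2}ds$. Since
$\int K=1$, \eqref{eq:fh} and \eqref{eq:point} give, at each time,
\[
 |R^h(x)|\le\int|K(z)|\left(h^\si|v(x)|+|v(x)|^{2\si}|u^h(x-hz)-v(x)|\right)dz.
\]
Therefore
$\|R^h\|_{L^2}\le\|K\|_{L^1}\|v\|_{L^\infty}^{2\si}\|w^h\|_{L^2}+e_h$, where
\[
 e_h=h^\si\|K\|_{L^1}\|v\|_{L^2}
 +\|v\|_{L^\infty}^{2\si}\int|K(z)|\,\|v(\cdot-hz)-v\|_{L^2}dz.
\]
By dominated convergence, $e_h\to0$ in $L^1(I)$. Gronwall's lemma yields
\eqref{eq:ws2}.
\end{proof}

\begin{remark}\label{rem:H2}
Let $d=5$, $\si\le1/2$, and $u_0\in H^2(\R^5)$. The equation is
energy-subcritical. Its maximal $H^1$ solution $v$ is continuous in $H^2$,
and $\d_tv$ belongs locally in time to the Strichartz space
$L^{12/5}_tL^3_x$; see \cite{Kato} and \cite[\S4.8, \S5.3]{Cazenave}. From
the equation, $v\in L^{12/5}_\loc W^{2,3}$, and
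$W^{2,3}(\R^5)\subset L^\infty(\R^5)$. Proposition~\ref{prop:ws} thus applies
on every compact subinterval of the lifespan. In the focusing case, the
weak solutions of Theorem~\ref{theo:main} coincide with $v$ until it blows
up, and continue it afterwards.
\end{remark}

In the defocusing case, a category argument gives much more. Arguments of
this type go back to Orlicz for ordinary differential equations; see also
\cite{Lions}.

\begin{theorem}\label{theo:generic}
Let $d=5$, $\epsilon=1$, $2/5<\si\le1/2$ and $s\ge0$. There exists a dense
$G_\delta$ set $\mathcal G\subset H^s(\R^5)$ such that for $u_0\in\mathcal G$:
\begin{itemize}
\item The problem \eqref{eq:nls} has exactly one global weak solution $u$.
 It belongs to $C(\R;L^2)$, and its mass is constant.
\item For all $T>0$, $u^h\to u$ in $C([-T,T];L^2)$ as $h\to0$.
\item If $u_j$ are global weak solutions and $u_j(0)\to u_0$ in $L^2$, then
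 $u_j\to u$ in $L^\infty([-T,T];L^2)$ for all $T>0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\phi\in\Sch(\R^5)$, the $H^1$ solution $v_\phi$ with datum $\phi$ is
global, by conservation of mass and energy. By Remark~\ref{rem:H2},
$\Lambda_n(\phi)=\int_{-n}^n\|v_\phi(t)\|_{L^\infty}^{2\si}dt$ is finite for all
$n\ge1$. The sets
\[
 \mathcal G_n=\bigcup_{\phi\in\Sch(\R^5)}\left\{u_0\in H^s;\
 e^{n\Lambda_n(\phi)}\|u_0-\phi\|_{L^2}<\frac1n\right\}
\]
are open and dense in $H^s$. By Baire's theorem, so is their intersection
$\mathcal G$ dense, and it is a $G_\delta$.

Let $u_0\in\mathcal G$, and for each $n$ choose $\phi_n$ as in the definition
of $\mathcal G_n$. If $n\ge\|K\|_{L^1}$, \eqref{eq:ws2} shows that for $h$ small
enough, $u^h$ is within $1/n$ of $v_{\phi_n}$ in $C([-n,n];L^2)$. Hence
$(u^h)$ is a Cauchy family in $C([-T,T];L^2)$ for every $T$. Its limit $u$
has constant mass, and it is a global weak solution by
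Lemma~\ref{lem:limit}, since $4\si\le2$.

By \eqref{eq:ws1}, every global weak solution whose datum is equal to
$u_0$, or close enough to it in $L^2$, stays within $1/n$ of $v_{\phi_n}$ on
$[-n,n]$. It therefore stays within $2/n$ of $u$. Letting $n\to\infty$ proves
uniqueness and the last point.
\end{proof}

\begin{remark}
The theorem is of interest for $0\le s<s_c$, where $H^{s_c}$ is a meagre
subset of $H^s$. It covers, for instance, the quadratic equation in
$L^2(\R^5)$, half a derivative below scaling. It does not conflict with the
pathological sets of \cite{CampsGassot,CarlesGassot}, which concern other
powers, and Sobolev norms of positive order.
\end{remark}

\appendix

\section{Radial solutions}
\label{sec:radial}

Under radial symmetry, the problem is one-dimensional away from the
origin, and a Morawetz identity replaces Section~\ref{sec:compact}.

\begin{proposition}\label{prop:radial}
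Let $d\ge5$ and $1\le r\le2$. The functions of $\mathcal B_r$ which are
radial in $x$ form a relatively compact subset of
$L^1_\loc(\R\times\R^d)$.
\end{proposition}

\begin{proof}
Fix a bounded interval $J$ and an annulus $\mathcal A=\{1/R\le|x|\le R\}$. Let
$a(x)=\alpha(|x|)$, where $\alpha$ is smooth and vanishes near zero, $\alpha''$ is
nonnegative and compactly supported, and $\alpha''\ge1$ on $[1/R,R]$. The
derivatives of $a$ of order one to four are bounded.

Let $u\in\mathcal B_r$ be radial, and let $u=\sum_{N\ge1}u_N$ be an
inhomogeneous Littlewood--Paley decomposition, with radial multipliers.
Then $F_N=(i\d_t+\Delta)u_N$ is bounded in $L^\infty(\R;L^r)$. Since $u_N$ is
radial, the Morawetz identity reads
\begin{align*}
 \frac d{dt}\,2\IM\int\bar u_N\nabla a\cdot\nabla u_N
 ={}&4\int\alpha''(|x|)|\nabla u_N|^2-\int\Delta^2a\,|u_N|^2\\
 &+\O\Big(\int_{\operatorname{supp}a}|F_N|\left(|\nabla u_N|+|u_N|\right)\Big).
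\end{align*}
Apply the radial Sobolev inequality
$|w(x)|^2\lesssim|x|^{1-d}\|w\|_{L^2}\|\nabla w\|_{L^2}$ to $u_N$ and to its radial
derivative. It shows that $u_N$ and $\nabla u_N$ are $\O(N^{3/2})$ in $L^\infty$
on the support of $a$, hence also in $L^{r'}$ on that set. Integrating in
time, we get
\[
 \|\nabla u_N\|_{L^2(J\times\mathcal A)}\lesssim N^{3/4}.
\]
If $\psi\in C_c^\infty$ is supported in $\mathcal A$, we also have
$\|\psi\nabla u_N\|_{L^2(J;H^{-2})}\lesssim N^{-1}$. By interpolation,
\[
 \|\psi\nabla u_N\|_{L^2(J;H^{-9/10})}\lesssim N^{-3/80}.
\]
Summing over dyadic $N$, we find that $\psi u$ is bounded in
$L^2(J;H^{1/10})$. As $\d_tu$ is bounded in $L^\infty(\R;H^{-d})$, the
Aubin--Lions lemma gives compactness in $L^2_\loc$ away from $x=0$. Finally,
$\|u(t)\|_{L^1(|x|\le\eta)}\lesssim\eta^{d/2}$ uniformly, which gives compactness
in $L^1_\loc(\R\times\R^d)$.
\end{proof}

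\begin{thebibliography}{99}

\bibitem{AC} T.~Alazard and R.~Carles, \emph{Loss of regularity for
supercritical nonlinear Schr\"odinger equations}, Math. Ann. \textbf{343}
(2009).

\bibitem{BV} P.~B\'egout and A.~Vargas, \emph{Mass concentration phenomena
for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math.
Soc. \textbf{359} (2007).

\bibitem{CampsGassot} N.~Camps and L.~Gassot, \emph{Pathological set of
initial data for scaling-supercritical nonlinear Schr\"odinger equations},
arXiv:2203.04840.

\bibitem{Carles} R.~Carles, \emph{Nonlinear Schr\"odinger equation and
frequency saturation}, Anal. PDE \textbf{5} (2012); arXiv:1112.2594.

\bibitem{CarlesGassot} R.~Carles and L.~Gassot, \emph{Pathological set with
loss of regularity for nonlinear Schr\"odinger equations},
arXiv:2304.10958.

\bibitem{Cazenave} T.~Cazenave, \emph{Semilinear Schr\"odinger equations},
Courant Lecture Notes in Mathematics, vol.~10, 2003.

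\bibitem{CH} T.~Cazenave and A.~Haraux, \emph{\'Equations d'\'evolution avec
non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. (5)
\textbf{2} (1980).

\bibitem{CCT} M.~Christ, J.~Colliander and T.~Tao, \emph{Ill-posedness for
nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and
T.~Tao, \emph{Global well-posedness and scattering for the energy-critical
nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167}
(2008).

\bibitem{CS} P.~Constantin and J.-C.~Saut, \emph{Local smoothing properties
of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{GV85} J.~Ginibre and G.~Velo, \emph{The global Cauchy problem for
the nonlinear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{2} (1985).

\bibitem{Glassey} R.~T.~Glassey, \emph{On the blowing up of solutions to the
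Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys.
\textbf{18} (1977).

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann.
Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987).

\bibitem{Lions} P.-L.~Lions, \emph{Sur les \'equations diff\'erentielles
ordinaires et les \'equations de transport}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{326} (1998).

\bibitem{MMSZ} Z.~Ma, C.~Miao, Y.~Song and J.~Zheng, \emph{Global
well-posedness and scattering for the defocusing nonlinear Schr\"odinger
equation below energy space}, arXiv:2609.29840.

\bibitem{Merle92} F.~Merle, \emph{Limit behavior of saturated approximations
of nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{149} (1992).

\bibitem{MRS} F.~Merle, P.~Rapha\"el and J.~Szeftel, \emph{Stable self-similar
blow-up dynamics for slightly $L^2$ super-critical NLS equations}, Geom.
Funct. Anal. \textbf{20} (2010).

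\bibitem{Sjolin} P.~Sj\"olin, \emph{Regularity of solutions to the
Schr\"odinger equation}, Duke Math. J. \textbf{55} (1987).

\bibitem{Struwe} M.~Struwe, \emph{On uniqueness and stability for
supercritical nonlinear wave and Schr\"odinger equations}, Int. Math. Res.
Not. (2006), Art. ID 76737.

\bibitem{SuZhao} Q.~Su and Z.~Zhao, \emph{Global well-posedness and
scattering for the three-dimensional defocusing cubic Schr\"odinger equation
in $H^s$, $s>\frac12$}, arXiv:2609.24830.

\bibitem{Tao03} T.~Tao, \emph{A sharp bilinear restriction estimate for
paraboloids}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{Tao07} T.~Tao, \emph{A (concentration-)compact attractor for
high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ.
Equ. \textbf{4} (2007).

\bibitem{Tao09} T.~Tao, \emph{Global existence and uniqueness results for
weak solutions of the focusing mass-critical nonlinear Schr\"odinger
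equation}, Anal. PDE \textbf{2} (2009), 61--81.

\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, \emph{A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem{Tsutsumi} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear
Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30}
(1987).

\bibitem{Vega} L.~Vega, \emph{Schr\"odinger equations: pointwise convergence
to the initial data}, Proc. Amer. Math. Soc. \textbf{102} (1988).

\end{thebibliography}

\end{document}
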